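\documentclass[leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\XX}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\hth}{\widehat\theta}
\newcommand{\tTh}{\widetilde\Theta}

\title{The center of generic pro-$p$ Hecke algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The center of the generic pro-$p$ Hecke algebra of any pro-$p$ Coxeter group of finite rank is determined, over every commutative ring and for all parameters $(a_s,b_s)$. As a module it is shown to be independent of the $b_s$, and it is identified with an explicit module of functions on the finite conjugacy classes. Necessary and sufficient conditions are given for the algebra to be finite over its center and for it to be noetherian; they do not involve the parameters. This extends N.~A.~Schmidt's structure theorem for affine pro-$p$ Hecke algebras to all Coxeter types and sharpens it in the affine case.
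\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the structure theorem for the \emph{generic pro-$p$ Hecke algebras} of Schmidt \cite{Sch}. Such an algebra is attached to an extension $G=W^{(1)}$ of an extended Coxeter group $W=W_S\rtimes\Omega$ by an abelian group $T$, together with lifts $n_s$ of the simple reflections. The algebra $\HH=\HH(a,b)$ is free over a commutative ring $R$ on symbols $T_g$, $g\in G$, and
\[ T_gT_h=T_{gh}\quad\text{if }\ell(gh)=\ell(g)+\ell(h),\qquad T_{n_s}^2=a_sT_{n_s^2}+b_sT_{n_s}, \]
where $a_s\in R$ and $b_s\in R[T]$. Examples include Iwahori-Hecke algebras, Yokonuma-Hecke algebras and the pro-$p$-Iwahori Hecke algebras of $p$-adic groups.

Let us recall what is known. The main theorem of \cite{Sch} (Theorem 3.7.1) treats the \emph{affine} case $W=X\rtimes W_0$. It gives a basis of the center indexed by the finite orbits of $G$ on the preimage $X^{(1)}$ of $X$. It also shows that the center is finitely generated and that $\HH$ is finite over it. For this it assumes that all these orbits are finite, that $T$ is finitely generated, and that $T$ is finite or $R$ is noetherian. Its antecedents are the theorem of Bernstein, Zelevinsky and Lusztig \cite{Lus} and the integral and pro-$p$ versions of Vign\'eras \cite{Vig1,Vig2,Vig3}. For finer results on the module structure of affine Hecke algebras over their center see Cautis and Ollivier \cite{CO}.

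Outside the affine case, the results on the center that we know of concern $T=1$. For finite $W$, Geck and Rouquier \cite{GR} found a basis indexed by conjugacy classes when the $a_s$ are invertible. For $a_s=0$ the answer is different, as Brichard \cite{Bri} and He \cite{He2} showed. Marquis and Raum \cite{MR}, following work of Rostami \cite{Ros} in the affine case, proved that the center is trivial for irreducible Coxeter groups of \emph{indefinite} type, meaning neither finite nor affine. Centralizers of parabolic subalgebras are treated by Chen \cite{Che}, and related cocenters by He, Nie and Schremmer \cite{HN2,HS}.

Our only standing assumption is that $S$ is finite. The Coxeter type, the groups $T$ and $\Omega$, the ring $R\ne0$ and the parameters are arbitrary. The main result, Theorem~\ref{main}, gives a canonical $R$-linear isomorphism
\[ Z(\HH(a,0))\xrightarrow{\ \sim\ }Z(\HH(a,b)). \]
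The left side is explicit. In $\HH(a,0)$ one has $T_xT_y=\XX(x,y)T_{xy}$ for a monomial $\XX(x,y)$ in the $a_s$, so its center is the module $\FF$ of finitely supported functions $c\colon G\to R$ with
\begin{equation}\label{F}\tag{$*$}
\XX(x,g)\,c(g)=\XX(xgx^{-1},x)\,c(xgx^{-1})\qquad(x,g\in G).
\end{equation}
If $a_s$ is a non-zero-divisor for all $s$ in the components of finite type, we obtain a basis indexed by the finite conjugacy classes of $G$. Without this condition the center need not be free. We also prove:
\begin{itemize}
\item $\HH$ is finite over its center if and only if $G$ is virtually abelian and $G/Z(G)$ is finitely generated;
\item $\HH$ is finite over a finitely generated central subalgebra if and only if $G$ is finitely generated and virtually abelian;
\item $\HH$ is left noetherian if and only if the group ring $R[G]$ is. This never happens if there is a component of indefinite type.
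\end{itemize}
In the affine case this removes the noetherian hypothesis from the two finiteness statements quoted above, and replaces their other hypotheses by exact conditions.

We now describe the contents. Section~\ref{s2} eliminates the infinite components. Central elements are constructed by reading the Bernstein relations of \cite{Sch} as a commutator with an infinite formal sum. To see that there are no others we compare leading terms, as in \cite{Ros,He2,MR}. The analysis of conjugacy classes needed there is replaced by a short argument with the Demazure product and a lemma of B.~H.~Neumann.

Section~\ref{s3} treats the finite components. The difficulty is that the cocenter has torsion when the $a_s$ are not inverted. We show that all relations between elements of minimal length come from binomial relations not involving the $b_s$. Here we use the theory of minimal length elements \cite{GP,GKP,He1,HN1}, and we adapt the gradient flow method of He and Nie.

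Section~\ref{s4} proves the finiteness criteria and states the structure theorem. Sufficiency follows the pattern of \cite{Vig1,Sch}. Necessity uses methods from the theory of group rings \cite{Pas}, and for group rings themselves we claim no novelty.

\section{Bernstein maps and the infinite components}\label{s2}

\subsection{Basic definitions}

Let $(W_S,S)$ be a Coxeter system with $S$ finite, and let $W=W_S\rtimes\Omega$, where $\Omega$ preserves $S$. A \textbf{pro-$p$ Coxeter group} is an extension $\pi\colon G\to W$ with abelian kernel $T$, with lifts $n_s$ of the $s\in S$ satisfying the braid relations. Put $G_J=\pi^{-1}(W_J)$ for $J\subseteq S$, and $U=\pi^{-1}(\Omega)$.

The group $G$ acts on the Coxeter complex, and $U$ is the stabilizer of the fundamental chamber $C$. The kernel $K$ of the action has finite index in $U$. We write $\bar g$ for the image of $g$ in $G/K=W_S\rtimes\Gamma$, where $\Gamma$ is a group of diagram automorphisms. The length $\ell(g)$ counts the walls separating $C$ from $gC$. A product is \emph{reduced} if the lengths of its factors add up.

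Put $\xi_s=n_s^{-1}b_s\in R[G]$. The condition imposed on the parameters in \cite[Theorem 2.3.1]{Sch} says that $a_s$ and $\xi_s$ extend to functions of the walls $H$ with
\[ a_{gH}=a_H,\qquad \xi_{gH}=g\xi_Hg^{-1}\qquad(g\in G). \]
By that theorem the algebra $\HH=\HH(a,b)$ exists. Extend $g\mapsto T_g$ linearly to $R[G]$. If $n$ lifts $s\in S$ and $\ell(ng)<\ell(g)$, then
\begin{equation}\label{mult}
T_nT_g=a_sT_{ng}+T_{\xi_sng},
\end{equation}
and symmetrically on the right. Thus $\HH(1,0)=R[G]$, and $\NN=\HH(0,0)$ is the graded algebra associated with the length filtration of $\HH$.

Let $v_H$ be a formal square root of $a_H$, depending only on the orbit of $H$. Let $v_g$ be the product of the $v_H$ over the walls separating $C$ from $gC$. Then
\[ \XX(x,y)=v_xv_y/v_{xy} \]
is a monomial in the $a_s$, and $T_xT_y=\XX(x,y)T_{xy}$ in $\HH(a,0)$.

An \emph{orientation} $\oo$ assigns a positive side to each wall, subject to a condition in rank two \cite[\S2.5]{Sch}. We use the orientations towards and away from a chamber, the spherical orientations of affine Coxeter groups (towards a Weyl chamber at infinity, \cite[\S3.4]{Sch}), and products of these over the components of $S$. Write $\oo\bullet x$ for the pullback of $\oo$ by $x$.

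Take a reduced expression $T_g=T_{n_{s_1}}\cdots T_{n_{s_r}}T_u$ with $u\in U$. Replace $T_{n_{s_j}}$ by $T_{n_{s_j}}-b_{s_j}$ whenever the $j$-th step of the gallery passes to the negative side of a wall. The result is the value $\hth_\oo(g)$ of the \textbf{integral Bernstein map}. By \cite[\S2.9]{Sch} it is well defined, it equals $T_g$ plus terms of smaller length, and
\begin{equation}\label{prod}
\hth_\oo(x)\,\hth_{\oo\bullet x}(y)=\XX(x,y)\,\hth_\oo(xy).
\end{equation}
The following is a form of the fundamental lemma of \cite{Vig1}.

\begin{lemma}\label{ideal}
For $d\in G$ we have $\HH T_d=\bigoplus_{g\in G}R\,\XX(gd^{-1},d)\,T_g$.
\end{lemma}
\begin{proof}
Let $\oo(g)$ be the orientation towards $gC$. The elements $\hth_{\oo(g)}(gd^{-1})$ form a basis of $\HH$ by triangularity, and \eqref{prod} gives $\hth_{\oo(g)}(gd^{-1})T_d=\XX(gd^{-1},d)T_g$.
\end{proof}

\subsection{Finite conjugacy classes}

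Write $S=S_f\sqcup S_a\sqcup S_i$ for the unions of the components of finite, affine and indefinite type. Let $\ell_f$ count the letters from $S_f$ in a reduced expression, and put $\ell_\infty=\ell-\ell_f$. The subgroup $G^+=\{g:\ell_f(g)=0\}$ has finite index. The group $G$ acts by affine maps on the euclidean space $E$ of $W_{S_a}$. Let $\Delta$ be the normal subgroup of elements of $G$ with finitely many conjugates.

We use two known facts. By Qi \cite[Theorem 1.4]{Qi}, every nontrivial conjugacy class of an irreducible Coxeter group of indefinite type is infinite. By \emph{Neumann's lemma} \cite{Neu}, no group is a finite union of cosets of subgroups of infinite index.

\begin{lemma}\label{delta}
Every $g\in\Delta$ acts on $E$ by a translation and has no letter from $S_i$. If $g\in G$ has these two properties, then no $s\notin S_f$ is both a left and a right descent of $g$. Moreover, $\ell_\infty(g)$ and the factor of $v_g$ coming from $S_a$ are unchanged by conjugating $g$.
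\end{lemma}
\begin{proof}
Let $g\in\Delta$. Then $\bar g$ commutes with a lattice of translations of $E$, so its linear part is trivial. For $y\in W_{S_i}$ the commutator $[\bar g,y]\in W_{S_i}$ has finitely many conjugates and is therefore trivial. Hence the $W_{S_i}$-component $w$ of $\bar g$ normalizes $S_i$. It maps simple roots to simple roots up to a sign, which is constant on each component. The sign is positive since the components are infinite. So $w=1$.

If $g$ translates $E$, no wall of $E$ separates an alcove $A$ from both $gA$ and $g^{-1}A$. The walls separating $A$ from $gA$ form a set of representatives for the $\langle g\rangle$-orbits of walls not parallel to the translation vector. Their number and the product of their $v_H$ are thus independent of $A$.
\end{proof}

\begin{lemma}\label{demazure}
Given $x,y,w$ in a Coxeter group, there are $x'\le x$ and $w'\le w$ such that $x'yw'$ has a reduced expression beginning with $x$ and one ending with $w$.
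\end{lemma}
\begin{proof}
In the Hecke algebra with $T_s^2=T_s$ we have $T_xT_yT_w=T_z$, where $z$ is the Demazure product. Multiplication by a generator either lengthens a basis element or fixes it. Multiplying out from $T_y$, from $T_x$ and from $T_w$ gives the three required properties of $z$.
\end{proof}

\subsection{Reduction to the finite components}

Let $\HH'$, with basis $T'_g$, be obtained by replacing $(a_s,b_s)$ by $(1,0)$ for all $s\notin S_f$. Then $T'_xT'_g=T'_{xg}$ and $T'_gT'_x=T'_{gx}$ for $x\in G^+$. So $\HH'$ is also the Hecke algebra of $G$ viewed as a pro-$p$ Coxeter group with the \emph{finite} Coxeter group $W_{S_f}$ and length zero subgroup $G^+$.

For a Weyl chamber $D$ of $E$, let $\hth_D$ be the Bernstein map of the orientation that points towards $D$ on $S_a$ and away from $C$ elsewhere. Write
\begin{equation}\label{xy}
g=xy,\qquad x\in G_{S_a}U,\quad y\in G_{S\setminus S_a}.
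\end{equation}
Then $\hth_D(g)=\hth_D(x)T_y$. Let $\Theta_D\colon\HH'\to\HH$ be the linear bijection $T'_g\mapsto\hth_D(g)$.

\begin{prop}\label{reduction}
The center of $\HH'$ is supported on $\Delta$. The map $\Theta_D$ restricts to a bijection $Z(\HH')\to Z(\HH)$ which is independent of $D$. For each $g\in G$, multiplication by $Z(\HH)$ preserves the span of the $\hth_D(h)$ with $h\in\Delta g$.
\end{prop}
\begin{proof}
The support of a central element of $\HH'$ is finite and stable under conjugation by $G^+$. It therefore lies in $\Delta$.

\emph{Step 1: a product formula.} For $x,y$ as in \eqref{xy} we have $T_y\hth_D(x)=\hth_D(x)T_{x^{-1}yx}$. This is checked on the factors of $\hth_D(x)$, using that $y$ commutes with $\xi_s$ for $s\in S_a$. Suppose that $g=xy$ or $g'=x'y'$ lies in $\Delta$. Then $y$ or $y'$ has no letter from $S_i$, so $T_{x'^{-1}yx'}T_{y'}$ has the same expansion in $\HH$ and in $\HH'$. Now \eqref{prod} gives
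\begin{equation}\label{prod2}
\Theta_D(T'_g)\,\Theta_{g^{-1}D}(T'_{g'})=\XX(x,x')\,\Theta_D(T'_gT'_{g'}).
\end{equation}

\emph{Step 2: for $z\in Z(\HH')$, the element $\Theta_D(z)$ is central and independent of $D$.} These are polynomial identities in the $a_s$, $s\in S_a$, and these parameters do not occur in $\HH'$. We may thus assume that the $v_s$, $s\in S_a$, are invertible indeterminates adjoined to $R$.

By Lemma~\ref{delta}, the rescaling $T'_{xy}\mapsto v_xT'_{xy}$ commutes with conjugation by $G^+$ on the span of $\Delta$. It also commutes with left and right multiplication by $T'_{n_s}$ for $s\in S_f$. Hence it preserves $Z(\HH')$, and we may replace $\Theta_D$ by $\tTh_D\colon T'_{xy}\mapsto v_x^{-1}\hth_D(xy)$. For this map, \eqref{prod2} holds without the factor $\XX$.

Let $D,D'$ be adjacent, and let $\mathcal P$ be the set of walls of $E$ parallel to their common wall. Put $\varepsilon_H=1$ if $C$ is on the negative side of $H\in\mathcal P$ with respect to $D$, and $\varepsilon_H=-1$ otherwise. The Bernstein relations \cite[Theorem 2.10.3]{Sch} for the group $G_{S_a}U$, multiplied by $T_y$, read
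\[ \tTh_D(T'_g)-\tTh_{D'}(T'_g)=\tTh_{D'}\Bigl(\sum_H\varepsilon_Hv_H^{-1}T'_{\xi_H}T'_g\Bigr), \]
where $H\in\mathcal P$ runs over the walls separating $C$ from $gC$. Consider the infinite formal sum
\[ \Xi=\sum_{H\in\mathcal P,\ \varepsilon_H=1}v_H^{-1}T'_{\xi_H}. \]
The $\xi_H$ have disjoint supports in $G^+$, so $\Xi h$ and $h\Xi$ are defined coefficientwise for $h\in\HH'$. For $g\in\Delta$ we have $g\mathcal P=\mathcal P$ and $T'_gT'_{\xi_H}=T'_{\xi_{gH}}T'_g$. The sum in parentheses is therefore $\Xi T'_g-T'_g\Xi$. Hence
\[ \tTh_D(z)-\tTh_{D'}(z)=\tTh_{D'}(\Xi z-z\Xi)=0, \]
since $z$ commutes with each term of $\Xi$. This proves independence of $D$. Centrality follows from
\[ \tTh_D(z)\tTh_D(T'_g)=\tTh_D(zT'_g)=\tTh_D(T'_gz)=\tTh_D(T'_g)\tTh_{g^{-1}D}(z). \]

\emph{Step 3: surjectivity.} Let $0\ne z\in Z(\HH)$, and let $\sum c(g)T_g$ be the part of $z$ on which $\ell_\infty$ is maximal. Let $c(g)\ne0$ and $x\in G^+$. Comparing the terms of highest possible $\ell_\infty$ in $T_xz=zT_x$ gives
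\begin{equation}\label{top}
c(xgx^{-1})=c(g)\ \text{ if $xg$ is reduced},\qquad c(x^{-1}gx)=c(g)\ \text{ if $gx$ is reduced}.
\end{equation}
As $c$ has finite support, $Y=\{x\in G^+: xg\text{ is reduced}\}$ lies in finitely many cosets of the centralizer of $g$ in $G^+$.

Let $w$ be the $W_{S\setminus S_f}$-component of $\bar g$. By Lemma~\ref{demazure}, for each $y\in W_{S\setminus S_f}$ there is $w'\le w$ such that $(yw'w^{-1})\cdot w$ is reduced. Since $UY=Y$, finitely many right translates of $Y$ cover $G^+$. Neumann's lemma now shows that $g\in\Delta$.

By Lemma~\ref{delta}, for $s\notin S_f$ one of the products $n_sg$, $gn_s$ is reduced. So \eqref{top} shows that $c$ is invariant under conjugation by $G^+$. For $s\in S_f$, multiplication by $T_{n_s}$ preserves $\ell_\infty$ and is given by the same formulas in $\HH$ and $\HH'$. Thus $z'=\sum c(g)T'_g$ is central in $\HH'$. The terms of $z-\Theta_D(z')$ have smaller $\ell_\infty$, and we conclude by induction.

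Finally, the supports of the $\xi_H$, for $H$ a wall of $W_{S_f}$, together form a finite set stable under conjugation. They lie in $\Delta$, so \eqref{mult} shows that $\HH'$ is graded by $G/\Delta$. The last assertion follows from \eqref{prod2}.
\end{proof}

\section{Pro-$p$ Hecke algebras of finite type}\label{s3}

In this section $W_S$ is finite, with reflection representation $V$. The groups $T$ and $\Omega$ remain arbitrary.

Until \S\ref{s34} the coefficient ring is a polynomial ring $P=\Z[\mathbf a,\boldsymbol\beta]$ in two finite sets of variables. Each $a_s$ is one of the variables $\mathbf a$, and each nonzero coefficient of each $b_s$ is one of the variables $\boldsymbol\beta$. Any parameters over any ring are a specialization of such parameters: take one variable for each orbit of walls, and one for each conjugacy class meeting the support of some $\xi_s$.

The letter $m$ denotes a monomial in $\mathbf a$, and $\equiv$ denotes congruence modulo $[\HH,\HH]$. A \emph{trace} is a linear form vanishing on $[\HH,\HH]$.

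\subsection{Elements of minimal length}

Call $g$ \emph{minimal} (\emph{maximal}) if its length is minimal (maximal) in its conjugacy class. If $xy$ and $yx$ are both reduced, we call $yx$ a \emph{cyclic shift} of $xy$; then $T_{xy}\equiv T_{yx}$. We quote the following from He and Nie \cite[Theorems 3.2 and 4.2]{HN1}. Part (i) goes back to \cite{GP,GKP}.

\begin{theorem}\label{HN}
Let $\sigma\in W_S\rtimes\Gamma$.
\begin{enumerate}
\item[(i)] A sequence of conjugations by simple reflections, none increasing the length, takes $\sigma$ to an element of minimal length in its $W_S$-class.
\item[(ii)] Suppose that $\sigma$ has minimal length in its $W_S$-class and fixes no nonzero vector of $V$. If $w\in W_S$ and $\ell(w^{-1}\sigma w)=\ell(\sigma)$, then $w=s_1\cdots s_r$ with $s_j\in S$ such that all $s_j\cdots s_1\sigma s_1\cdots s_j$ have length $\ell(\sigma)$.
\end{enumerate}
\end{theorem}

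Suppose that $\ell(n_s^{-1}gn_s)=\ell(g)$. If $s$ is a left or right descent of $g$, then $n_s^{-1}gn_s$ is a cyclic shift of $g$. Otherwise the exchange condition shows that $\bar g$ commutes with $s$ and fixes its root.

Steps of the second kind can be omitted in (i). So a non-minimal $g$ is taken to some $n_shn_s^{-1}$ with $\ell(h)=\ell(g)-2$ by at most $|W_S|$ cyclic shifts, each of them a conjugation by some $n_t^{-1}$. By \eqref{mult},
\begin{equation}\label{rec}
T_g\equiv T_{n_s^{-1}}T_{n_sh}=a_sT_h+T_{\xi_sh}.
\end{equation}

Order $W$ by $w\omega\le w'\omega'$ if $\omega=\omega'$ and $w\le w'$ in the Bruhat order. The next lemma holds over any ring. Part (i) follows \cite[Lemma 4.4]{He1} and \cite[\S6]{He2}.

\begin{lemma}\label{span}
\begin{enumerate}
\item[(i)] $T_g$ is congruent to a linear combination of elements $T_u$, where $u$ is minimal and has a minimal conjugate $u'$ with $\pi(u')\le\pi(g)$.
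\item[(ii)] If a trace $f$ has $f(T_g)\neq0$ for only finitely many minimal $g$, then $f(T_g)\ne0$ for only finitely many $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts follow from \eqref{rec} by induction on the length, which is bounded. For (i) we need the condition on $u'$ to survive cyclic shifts. Let $sw$ and $ws$ be reduced, and let $u'$ be minimal with $\pi(u')\le ws$. Either $\pi(u')\le w\le sw$, or $\pi(u')=w's$ is reduced with $w'\le w$. In the second case $n_su'n_s^{-1}$ is minimal and lies over $sw'\le sw$. The other direction is symmetric.

For (ii), let $g$ be non-minimal with $f(T_g)\ne0$. By induction, \eqref{rec} leaves finitely many possibilities for $h$, and hence for $g$.
\end{proof}

\subsection{Integral conjugates}\label{s32}

Fix a minimal element $g$ and write $\bar g=w\delta$ with $w\in W_S$, $\delta\in\Gamma$. Let $J$ be the smallest $\delta$-stable subset of $S$ containing the letters of $w$. Let $L\le G$ be the preimage of $W_J\langle\delta\rangle$. It has finite index and is a pro-$p$ Coxeter group with Hecke algebra $\HH_L\subseteq\HH$. Let $O$ be the $L$-conjugacy class of $g$, and let $O_{\min}$ be its set of elements of length $\ell(g)$.

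\begin{lemma}\label{elliptic}
Every $u\in O_{\min}$ has fixed space $V^L$, and $T_u-T_g\in[\HH_L,\HH_L]$.
\end{lemma}
\begin{proof}
Let $g\lambda=\lambda$. Let $C'$ be the chamber that has $\lambda$ in its closure and lies on the same side as $C$ of all walls through $\lambda$. The walls separating $C'$ from $gC'$ pass through $\lambda$, so they separate $C$ from $gC$. By minimality of $g$, no other wall separates $C$ from $gC$. Hence the letters of $w$ fix $\lambda$, and then so do $\delta$ and $L$. This gives the first claim.

In particular $g$ fixes no nonzero vector in the span of the roots of $J$. We have $u=z^{-1}gz$ with $z\in G_JK$. By Theorem~\ref{HN}(ii) for $W_J$ and the remark after it, $u$ is reached from $g$ by cyclic shifts in $L$ and a conjugation by an element of $K$.
\end{proof}

Call the walls of $W_J$ the \emph{$J$-walls}. Let $\DD$ be the set of $d\in G$ such that no $J$-wall separates $C$ from $d^{-1}C$. These are the elements of minimal length in their cosets $dL$. For $d\in\DD$ and $u\in L$ the product $du$ is reduced. Hence
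\begin{equation}\label{ineq}
\ell(dud^{-1})\ge\ell(u),\quad\text{and equality implies}\quad T_dT_u=T_{dud^{-1}}T_d.
\end{equation}
We recall Deodhar's lemma: if $d\in\DD$ and $n$ lifts a simple reflection, then either $nd\in\DD$, or $nd=dn'$ with $n'$ lifting an element of $J$.

For $d,e\in\DD$ and $u\in L$ put
\begin{equation}\label{omega}
\omega_{d,e}(u)=\XX(due^{-1},e)=\frac{v_e}{v_d}\cdot\frac{v_{due^{-1}}}{v_u}=\frac{v_e}{v_d}\prod_Hv_H.
\end{equation}
The product runs over the walls separating $d^{-1}C$ from $ue^{-1}C$ that are not $J$-walls. Fix $m$. By Lemma~\ref{ideal}, the element $mT_dT_uT_e^{-1}$ of $\HH[\mathbf a^{-1}]$ lies in $\HH$ if and only if $\omega_{d,e}(u)$ divides $m$. Put
\[ X(d,u)=mT_dT_uT_d^{-1}. \]
Let $u_2u_1$ be a cyclic shift of $u=u_1u_2$ in $L$, and suppose that
\begin{equation}\label{move}
\omega_{d,e}(u_1)\,\omega_{e,d}(u_2)=v_{du_1e^{-1}}\,v_{eu_2d^{-1}}/v_u\quad\text{divides }m.
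\end{equation}
Then $X(d,u)$ and $X(e,u_2u_1)$ lie in $\HH$ and are congruent. Indeed, they are the two products of suitable multiples in $\HH$ of $T_dT_{u_1}T_e^{-1}$ and $T_eT_{u_2}T_d^{-1}$.

\begin{lemma}\label{flow}
Let $d\in\DD$. All the elements $X(d,u)$, $u\in O_{\min}$, that lie in $\HH$ are congruent to each other.
\end{lemma}
\begin{proof}
For $\lambda\in d^{-1}C$ and $u\in O_{\min}$ consider, as in \cite[\S1]{HN1}, the curve
\[ \lambda_t=\exp\bigl(t(u+u^{-1}-2)\bigr)\lambda\qquad(t\ge0). \]
By Lemma~\ref{elliptic} it tends to the orthogonal projection $\lambda_\infty$ of $\lambda$ to $V^L$, which does not depend on $u$.

Only finitely many operators $u$ occur, and the curves meeting a given subspace of codimension two fill a null set. A wall is either invariant under the flow, or tangent to it only along a subspace of codimension two. So we can choose $\lambda$ such that all these curves cross the walls transversally and one at a time. We can also arrange that the only walls through $\lambda_\infty$ are those containing $V^L$, which are the $J$-walls.

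Suppose that $X(d,u)\in\HH$. Follow the curve of $u$ until it lies in a chamber with $\lambda_\infty$ in its closure. It passes through chambers $y_0^{-1}C,\dots,y_r^{-1}C$, where $y_0=d$ and $y_{j+1}=n_{s_j}y_j$. Put $h_j=y_juy_j^{-1}$. Let the curve leave $A=y_j^{-1}C$ at the point $\mu$ of the wall $\alpha=0$, where $\alpha>0$ on $A$. Then $\alpha(u\mu)+\alpha(u^{-1}\mu)<0$. So this wall separates $A$ from $uA$ or from $u^{-1}A$. In other words, $s_j$ is a left or right descent of $h_j$.

We construct $d_j\in\DD\cap y_jL$ and $u^{(j)}\in O_{\min}$ such that $h_j=d_ju^{(j)}d_j^{-1}$ and such that $X(d_j,u^{(j)})$ lies in $\HH$ and is congruent to $X(d,u)$. Start with $(d,u)$. Let $n=n_{s_j}$, and assume that $s_j$ is a left descent.
\begin{itemize}
\item If $nd_j\in\DD$, put $d_{j+1}=nd_j$ and $(u_1,u_2)=(1,u^{(j)})$.
\item Otherwise $nd_j=d_jn'$, with $n'$ lifting some $s'\in J$. The wall of $s'$ separates $d_j^{-1}C$ from $u^{(j)}d_j^{-1}C$, hence $C$ from $u^{(j)}C$. Put $d_{j+1}=d_j$ and $(u_1,u_2)=(n'^{-1},n'u^{(j)})$.
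\end{itemize}
In both cases $u^{(j+1)}=u_2u_1$ is a cyclic shift of the minimal element $u^{(j)}$. Moreover
\[ h_j=(d_ju_1d_{j+1}^{-1})(d_{j+1}u_2d_j^{-1})=n^{-1}\cdot nh_j \]
is reduced. So the monomial in \eqref{move} is $\omega_{d_j,d_j}(u^{(j)})$, which divides $m$. This completes the step. For a right descent use $h_j=h_jn^{-1}\cdot n$, with $(u_1,u_2)=(u^{(j)},1)$ or $(u^{(j)}n'^{-1},n')$ respectively.

Since $L$ fixes $\lambda_\infty$, the chamber $d_r^{-1}C$ has $\lambda_\infty$ in its closure. Only one such chamber lies on the same side as $C$ of all $J$-walls. Hence $d_r\in Ud_\infty$ for some $d_\infty\in\DD$ independent of $u$. By \eqref{omega} we have $\omega_{d_\infty,d_\infty}=1$ on $L$, so conjugation by $T_{d_\infty}$ maps $\HH_L$ into $\HH$. Lemma~\ref{elliptic} now gives
\[ X(d,u)\equiv X(d_\infty,u^{(r)})\equiv X(d_\infty,g).\qedhere \]
\end{proof}

Call two cosets of $L$ \emph{linked} if they have representatives $d,e\in\DD$ such that $\omega_{d,e}(1)\omega_{e,d}(u)$ divides $m$ for some $u\in O_{\min}$. Let $I_m\subseteq G/L$ be the class of $L$ under the equivalence relation that this generates.

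\begin{cor}\label{relations}
Let $g'$ be minimal, and suppose that $d^{-1}g'd\in O$ for some $d\in\DD$ with $dL\in I_m$. Then $mT_g\equiv mT_{g'}$. In particular, any two conjugate minimal elements satisfy such a relation for some $m$.
\end{cor}
\begin{proof}
We have $X(dk,u)=X(d,kuk^{-1})$ for $k\in U\cap L$. So by Lemma~\ref{flow}, the class of $X(d,u)$, when this element lies in $\HH$, depends only on $dL$. By \eqref{move}, linked cosets give the same class. Finally, $X(1,g)=mT_g$, while \eqref{ineq} gives $d^{-1}g'd\in O_{\min}$ and $X(d,d^{-1}g'd)=mT_{g'}$. For sufficiently divisible $m$ we have $I_m=G/L$.
\end{proof}

\subsection{The cocenter}

We first construct the analogue of the class polynomials of \cite{GP}, by Gasch\"utz-Ikeda averaging.

\begin{lemma}\label{classpoly}
For each conjugacy class $\gamma$ there is a trace $f_\gamma\colon\HH\to P$ which on minimal elements is the indicator function of $\gamma$.
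\end{lemma}
\begin{proof}
Work over $P'=P[\mathbf a^{-1}]$ and put
\[ \kappa=\sum_{x\in G/U}v_x^{-2}\,T_x\otimes T_{x^{-1}}\in\HH\otimes_{P'[U]}\HH. \]
This element commutes with $U$. Let $n=n_s$, let $nx$ be reduced and put $p=T_x\otimes T_{x^{-1}}$, which commutes with $P'[T]$. The cosets of $x$ and $nx$ contribute a multiple of $p+a_s^{-1}T_npT_{n^{-1}}$. Multiplying this by $T_n$ on either side gives
\[ T_np+pT_n+a_s^{-1}b_sT_npT_{n^{-1}}. \]
Hence $\kappa$ commutes with $\HH$.

Let $\phi_\gamma$ be the linear form sending $T_x$ to $1$ for $x\in\gamma$ and to $0$ otherwise. It is invariant under conjugation by $U$, so $h\mapsto\sum_xv_x^{-2}\phi_\gamma(T_{x^{-1}}hT_x)$ is a trace. At $\mathbf a=1$, $\boldsymbol\beta=0$ this trace becomes $|W_S|\phi_\gamma$. For finitely many pairwise non-conjugate elements, the matrix of values of the corresponding traces thus has nonzero determinant.

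By Lemma~\ref{span} and Corollary~\ref{relations}, the cocenter over $P'$ is therefore free on the conjugacy classes, each represented by any of its minimal elements. Let the $f_\gamma$ be the coordinate forms. Lemma~\ref{span}(i) shows that $f_\gamma(T_x)\in P$ for all $x$.
\end{proof}

\begin{theorem}\label{cocenter}
The kernel of the surjection $\bigoplus_{g\ \mathrm{minimal}}PT_g\to\HH/[\HH,\HH]$ is generated by elements $m(T_g-T_{g'})$, where $g,g'$ are conjugate and $m$ is a monomial in $\mathbf a$.
\end{theorem}
\begin{proof}
Fix $g$ and $m$, and use the notation of \S\ref{s32}. Let $f=f_O$ be the trace on $\HH_L$ given by Lemma~\ref{classpoly}. Choose representatives in $\DD$ for $G/L$. The corresponding $T_d$ form a basis of $\HH$ as a right $\HH_L$-module. For $h\in\HH$ write $hT_d=\sum_eT_eh_{e,d}$.

\emph{Step 1: $f(h_{e,d})$ lies in the ideal generated by the $\omega_{e,d}(u)$, $u\in O_{\min}$.} By Lemma~\ref{ideal}, $h_{e,d}$ is a linear combination of the $\omega_{e,d}(u)T_u$, $u\in L$. If $f(T_u)\ne0$, Lemma~\ref{span}(i) for $L$ gives $u'\in O_{\min}$ with $\pi(u')\le\pi(u)$. It suffices to show that this inequality implies that $\omega_{e,d}(u')$ divides $\omega_{e,d}(u)$.

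We may assume that $\pi(u')=r\pi(u)$, for a reflection $r\in W_J$ whose wall separates $C$ from $uC$. A minimal gallery from $e^{-1}C$ to $ud^{-1}C$ crosses this wall. Reflecting the part after the crossing gives a gallery from $e^{-1}C$ to $u'd^{-1}C$. Since $r$ preserves the set of $J$-walls and the values $v_H$, the divisibility follows from \eqref{omega}.

\emph{Step 2: a partial trace.} Let $\mathfrak a\subset P$ be generated by the monomials in $\mathbf a$ that do not divide $m$. We claim that
\[ F(h)=\sum_{dL\in I_m}f(h_{d,d}) \]
maps $[\HH,\HH]$ into $\mathfrak a$. It is enough to consider commutators $[T_y,h]$ with $\ell(y)\le1$. As $f$ is a trace,
\[ F([T_y,h])=\sum\pm f\bigl((T_y)_{d,e}\,h_{e,d}\bigr), \]
summed over the pairs such that exactly one of $dL$, $eL$ lies in $I_m$. By \eqref{mult}, a term vanishes unless $yeL=dL$. In that case $ye\in\DD$ by Deodhar's lemma. The term does not depend on the choice of representatives, so we may take $d=ye$. Then $(T_y)_{d,e}=\XX(y,e)=\omega_{d,e}(1)$. The two cosets are not linked, so the term lies in $\mathfrak a$ by Step 1.

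\emph{Step 3: its values at $\boldsymbol\beta=0$.} Let $g'$ be minimal. At $\boldsymbol\beta=0$ the entry $(T_{g'})_{d,d}$ vanishes unless $u=d^{-1}g'd\in L$. In that case $u$ is minimal and the entry is $T_u$, by \eqref{ineq}. Hence
\[ F(T_{g'})|_{\boldsymbol\beta=0}=\#\{dL\in I_m: d^{-1}g'd\in O\}. \]
This integer is positive for $g'=g$. By Corollary~\ref{relations} it is zero unless $g'$ is conjugate to $g$ and $mT_{g'}\equiv mT_g$.

\emph{Step 4: conclusion.} Write $g\sim_mg'$ if the minimal elements $g,g'$ are conjugate and $mT_g\equiv mT_{g'}$. Consider an element
\[ \sum k_{\mu,m,g}\,\mu\,m\,T_g \]
of the kernel, where $k_{\mu,m,g}\in\Z$ and $\mu$ runs over the monomials in $\boldsymbol\beta$. After subtracting multiples of elements $m(T_g-T_{g'})$ with $g\sim_m g'$, we may assume that for each $(\mu,m)$ the elements $g$ that occur are pairwise inequivalent under $\sim_m$.

Suppose that a term $(\mu,m,g)$ remains, and choose one with $\mu$ of least degree. Apply the form $F$ attached to $(g,m)$. By Step 2, the coefficient of $\mu m$ in the result is zero. By Step 3, it is a positive multiple of $k_{\mu,m,g}$. This is a contradiction.
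\end{proof}

\subsection{The center}\label{s34}

We return to an arbitrary ring $R$ and arbitrary parameters. We pass from minimal to maximal elements by multiplying with the longest element, as in \cite{GKP,He2}.

\begin{prop}\label{finitecenter}
There is a set of equations
\[ m\cdot\bigl(c(g)-c(g')\bigr)=0, \]
with $g,g'$ conjugate maximal elements and $m$ a monomial in the $a_s$, having the following properties. Every such pair $g,g'$ occurs in some equation. For $b'\in\{b,0\}$, restricting coefficients to the maximal elements maps $Z(\HH(a,b'))$ bijectively onto the finitely supported solutions. The same equations serve over every subring of $R$ over which the parameters are defined.
\end{prop}
\begin{proof}
Let $w_0$ be the longest element of $W_S$. Put $\widetilde G=G\times\langle\zeta\rangle$, where $\zeta$ has order two and acts on $V$ by $-1$. This is a pro-$p$ Coxeter group, with $\Omega$ replaced by $\Omega\times\langle w_0\zeta\rangle$, and $\ell(g\zeta)=\ell(w_0)-\ell(g)$. Let $\widetilde\HH$ be its Hecke algebra for the parameters $(a,-b')$. It is $\Z/2$-graded, with odd part supported on $G\zeta$.

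To $z=\sum c(h)T_h\in\HH(a,b')$ attach the linear form $f$ on $\widetilde\HH$ that vanishes on the even part and has $f(T_k)=c(h)$ for $k=h^{-1}\zeta$. Let $n=n_s$. By \eqref{mult}, the coefficient of $T_h$ in $T_nz$ is
\[ f(T_{kn})+f(T_kb'_s)\quad\text{if }\ell(kn)>\ell(k),\qquad a_sf(T_{kn})\quad\text{otherwise}. \]
In both cases this is $f(T_k(T_n+b'_s))$. Likewise the coefficient of $T_h$ in $zT_n$ is $f((T_n+b'_s)T_k)$. For $u\in U$, the coefficients in $T_uz$ and $zT_u$ are $f(T_kT_u)$ and $f(T_uT_k)$. So $z$ is central if and only if $f$ is a trace.

The map $h\mapsto h^{-1}\zeta$ respects conjugacy and identifies the maximal elements of $G$ with the minimal elements in $G\zeta$. Both $(a,-b)$ and $(a,0)$ are specializations of the same parameters over $P$, and cocenters commute with base change. The assertion now follows from Theorem~\ref{cocenter}, Corollary~\ref{relations} and Lemma~\ref{span}(ii), applied to $\widetilde G$.
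\end{proof}

\section{Finiteness properties and the structure theorem}\label{s4}

The Coxeter type is again arbitrary, and $R\ne0$. Call a subgroup $G_0\le G$ \emph{admissible} if it is finitely generated and contains the $n_s$ and the supports of the $b_s$. It is then a pro-$p$ Coxeter group, and its Hecke algebra is the subalgebra $\HH_0\subseteq\HH$ spanned by the $T_g$, $g\in G_0$.

\subsection{Finiteness over the center}

\begin{prop}\label{necessary}
If $\HH$ is finite over its center $Z$, then $G$ is virtually abelian and $G/Z(G)$ is finitely generated.
\end{prop}
\begin{proof}
By the last assertion of Proposition~\ref{reduction}, $\Delta$ has finite index. Choose an admissible $G_0$ with $\HH=Z\HH_0$ and $G=KG_0$. Put $K_0=K\cap G_0$.

We first show that $G_0$ is normal. Let $\bar b_s$ be the sum of the coefficients of $b_s$, and put
\[ R'=R[\eta_s]/(\eta_s^2-\bar b_s\eta_s-a_s), \]
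with one variable for each $W$-conjugacy class in $S$. The $\eta_s$ are nonzero in $R'$. Extend scalars to $R'$. By \eqref{mult} there is a character $\epsilon\colon\HH_0\to R'$ with $\epsilon(T_{n_s})=\eta_s$ and $\epsilon(T_u)=1$ for $u\in U\cap G_0$.

The induced module $\HH\otimes_{\HH_0}\epsilon$ has an $R'$-basis $e_k$, $k\in K/K_0$, and $T_ge_k=\epsilon(T_g)e_{gkg^{-1}}$ for $g\in G_0$. It is generated by $e_1$ over the center, so $T_g$ acts on it by the scalar $\epsilon(T_g)$. Taking $g=n_s$ and $g\in U\cap G_0$ gives $[G_0,K]\subseteq K_0$. Thus $G_0$ is normal.

The group $G_0\cap\Delta$ is finitely generated, so its center $A_0$ has finite index in $G_0$. The subgroup $A_0$ is finitely generated, normal in $G$ and contained in $\Delta$. Hence the group $K_1$ of elements of $K$ acting trivially on $A_0$ and on $G_0/A_0$ has finite index in $K$. If $g_1,\dots,g_r$ generate $G_0$, then
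\[ K_1\longrightarrow A_0^r,\qquad k\longmapsto(kg_jk^{-1}g_j^{-1})_j \]
is a homomorphism. For $k$ in its kernel, $T_k$ commutes with $Z\HH_0=\HH$, so $k\in Z(G)$. Therefore $G/Z(G)$ is finitely generated. So is $\Delta/Z(G)$, and hence the center of $\Delta$ has finite index in $G$.
\end{proof}

Suppose that $S_i=\emptyset$. Let $\Lambda$ be the group of elements that translate $E$ and act trivially on the Coxeter complex of $W_{S_f}$. It is normal of finite index, $\Lambda\cap U=K$, and $\Lambda/K$ is abelian. For a normal subgroup $A$ of finite index in $G$ with $A\le\Lambda$, let $\NN_A\subseteq\NN$ be the span of the $T_x$, $x\in A$. By Lemma~\ref{delta}, $G$ acts on the algebra $\NN_A$ by $T_x\mapsto T_{gxg^{-1}}$, and
\begin{equation}\label{skew}
T_xT_y=T_{xyx^{-1}}T_x\quad\text{in }\NN_A.
\end{equation}

\begin{lemma}\label{dickson}
$\NN$ is a finitely generated left $\NN_A$-module. The algebra $\NN_A$ is generated by $R[A\cap K]$ and finitely many elements $T_{x_1},\dots,T_{x_r}$.
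\end{lemma}
\begin{proof}
We argue as in \cite[\S3.3]{Sch}. Let $\nu(g)\in\Z^N$ record, for each parallel class of walls of $E$, the signed number of walls separating $C$ from $g^{-1}C$. Write $\nu'\preceq\nu$ if each coordinate of $\nu'$ lies between $0$ and the corresponding coordinate of $\nu$. If $g=xg'$ with $x\in A$, then $\ell(x)=\|\nu(g)-\nu(g')\|_1$. So $xg'$ is reduced whenever $\nu(g')\preceq\nu(g)$.

By Dickson's lemma, every subset of $\Z^N$ has finitely many minimal elements for $\preceq$. Apply this to the images of the finitely many cosets $Ag$ for the first claim. For the second, apply it to $\nu(A)\setminus\{0\}$ and use induction on the length.
\end{proof}

\begin{prop}\label{sufficient}
Let $G$ be virtually abelian. If $G$ is finitely generated, then $\HH$ is finite over a finitely generated central subalgebra. If $G/Z(G)$ is finitely generated, then $\HH$ is finite over its center.
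\end{prop}
\begin{proof}
Qi's theorem gives $S_i=\emptyset$. Suppose that $G$ is finitely generated. The first claim is preserved by base change, so we may assume that $R$ is a finitely generated ring. Choose $A$ as above and abelian. Then $\NN_A$ is commutative and finitely generated. By Noether's theorem it is finite over its algebra of $G/A$-invariants, and the latter is generated by finitely many orbit sums $\sum_{x\in\gamma}T_x$.

The element $\sum_{x\in\gamma}T'_x$ is central in $\HH'$, because $\gamma\subseteq G^+$. By Proposition~\ref{reduction}, each orbit sum is therefore the leading term of a central element of $\HH$. Lemma~\ref{dickson} and induction on the length show that $\HH$ is finite over the algebra generated by these finitely many central elements.

For the second claim put $B=Z(G)\cap K$. The group $G/B$ embeds in $G/Z(G)\times G/K$, which is finitely generated and virtually abelian. So $G/B$ is finitely generated, and $G=BG_0$ for an admissible $G_0$. Then $\HH=R[B]\HH_0$ with $R[B]$ central, and the first claim applies to $\HH_0$.
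\end{proof}

\subsection{The noetherian property}

We need two more known facts. By Brink and Howlett \cite{BH}, a Coxeter group of finite rank has only finitely many \emph{cone types} $\{y: xy\text{ is reduced}\}$. By Edgar \cite{Edg}, an irreducible Coxeter group of indefinite type has universal reflection subgroups of arbitrarily large rank. That is, for every $n$ it has positive unit roots $\alpha_1,\dots,\alpha_n$ with $(\alpha_j,\alpha_k)\le-1$ for $j\ne k$.

\begin{lemma}\label{mixing}
An irreducible Coxeter group of indefinite type has a finite subset $Y$ such that, for all $x$ and $w$, the product $xyw$ is reduced for some $y\in Y$.
\end{lemma}
\begin{proof}
Whether $xyw$ is reduced depends only on $y$ and the cone types of $x$ and $w^{-1}$. So it suffices to find one $y$ for a given pair $x,w$. Write $N(x)$ for the set of walls separating $C$ from $xC$.

For any $y_0$, Lemma~\ref{demazure} gives $z=x'y_0w'$ such that $N(x)\subseteq N(z)=N(q)\sqcup qN(w)$, where $q=zw^{-1}$. If $N(x)$ meets $qN(w)$, then $y_0$ lies in one of finitely many cosets of centralizers of reflections, determined by $x$ and $w$. These centralizers have infinite index, so by Neumann's lemma some $y_0$ avoids all these cosets. Then $N(x)\subseteq N(q)$, and $y=x^{-1}q$ works.
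\end{proof}

\begin{prop}\label{noeth}
$\HH$ is left noetherian if and only if $S_i=\emptyset$ and $R[U]$ is left noetherian.
\end{prop}
\begin{proof}
The inclusions $R[K]\subseteq R[U]\subseteq\HH$ are free on both sides, so the noetherian property descends along them.

Suppose that $S_i=\emptyset$ and that $R[U]$ is left noetherian. Apply Lemma~\ref{dickson} with $A=\Lambda$. Let $B_j$ be generated by $R[K]$ and $T_{x_1},\dots,T_{x_j}$. As $\Lambda/K$ is abelian, conjugation by $x_j$ is an automorphism of $B_{j-1}$. By \eqref{skew}, $B_j$ is a quotient of the corresponding skew polynomial ring over $B_{j-1}$. Hence $\NN_\Lambda$ is left noetherian, and so are $\NN$ and $\HH$.

Now suppose that $S$ has an indefinite component, and choose $Y$ for it as in Lemma~\ref{mixing}. Take roots $\alpha_1,\dots,\alpha_n$ as above with $n=|Y|+1$, and let $w_j$ be the reflection in $\alpha_j$. No element has reduced expressions ending in $w_j$ and in $w_k$ for $j\ne k$. Such an element would make both $\alpha_j$ and $\alpha_k$ negative, and with them infinitely many positive roots.

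Lift the $w_j$ and the elements of $Y$ to $G$, and consider the map of left modules
\[ \HH^n\longrightarrow\HH^Y,\qquad(h_j)_j\longmapsto\Bigl(\sum_jh_jT_yT_{w_j}\Bigr)_{y\in Y}. \]
Given $(h_j)\ne0$, choose $j$ and $g$ in the support of $h_j$ with $\ell(g)+\ell(w_j)$ maximal. Choose $y\in Y$ such that $gyw_j$ is reduced. In the $y$-component, the coefficient of $T_{gyw_j}$ receives contributions only from reduced products $g'yw_k=gyw_j$. These have $k=j$ and $g'=g$, so the coefficient is nonzero. Thus $\HH^{n}$ embeds in $\HH^{n-1}$. Iterating gives an infinite direct sum of nonzero submodules of $\HH^{n-1}$, so $\HH$ is not left noetherian.
\end{proof}

\subsection{The structure of generic pro-$p$ Hecke algebras}

Let $G_{\max}$ be the set of elements at which $\ell_f$ attains its maximum on their conjugacy class. Recall the module $\FF$ defined by \eqref{F}.

\begin{theorem}\label{main}
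Let $\HH=\HH(a,b)$ be any generic pro-$p$ Hecke algebra over a commutative ring $R\neq0$, for a pro-$p$ Coxeter group $G$ with $S$ finite.
\begin{enumerate}
\item[(i)] Every $c\in\FF$ is supported on finite conjugacy classes. There is a unique central element $z_c$ whose coefficients in the basis $\hth_D(g)$ agree with $c$ on $G_{\max}$. It does not depend on $D$, and $c\mapsto z_c$ is an isomorphism of $R$-modules $\FF\to Z(\HH)$.
\item[(ii)] Suppose that $a_s$ is a non-zero-divisor for all $s\in S_f$. Then $Z(\HH)$ has a basis $z_\gamma$ indexed by the finite conjugacy classes $\gamma$ of $G$. The coefficients of $z_\gamma$ on $G_{\max}$ are given by the indicator function of $\gamma$. If $S_f=\emptyset$, then
\[ z_\gamma=\sum_{g\in\gamma}\hth_D(g). \]
\item[(iii)] $\HH$ is a finitely generated $Z(\HH)$-module if and only if $G$ is virtually abelian and $G/Z(G)$ is finitely generated.
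\item[(iv)] $\HH$ is finite over a finitely generated central $R$-subalgebra if and only if $G$ is finitely generated and virtually abelian. In that case $Z(\HH)$ is itself a finitely generated $R$-algebra, provided that $R$ is noetherian or that each $a_s$, $s\in S_f$, is zero or a non-zero-divisor.
\item[(v)] $\HH$ is left noetherian if and only if $R[G]$ is, if and only if $S_i=\emptyset$ and $R[U]$ is left noetherian.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{reduction}, the coefficient functions of central elements of $\HH$ in the basis $\hth_D(g)$ are those of central elements of $\HH'$. For $b=0$ we have $\hth_D(g)=T_g$, and these functions form $\FF$. Proposition~\ref{finitecenter}, applied to $\HH'$, gives (i).

Suppose that each $a_s$, $s\in S_f$, is zero or a non-zero-divisor. Then each equation in Proposition~\ref{finitecenter} is either vacuous or says $c(g)=c(g')$. So $Z(\HH)$ is free on the finite classes of an equivalence relation on $G_{\max}$. If none of these $a_s$ is zero, the relation is conjugacy. The set $\gamma\cap G_{\max}$ is nonempty and stable under conjugation by $G^+$, so it is finite exactly when $\gamma$ is. This proves (ii).

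Part (iii) combines Propositions~\ref{necessary} and \ref{sufficient}. These also give the equivalence in (iv): if $\HH$ is a finitely generated algebra, it equals $\HH_0$ for an admissible $G_0$, and then $G=G_0$.

If $R$ is noetherian, the last claim of (iv) is the Artin-Tate lemma. Under the alternative hypothesis, choose a finitely generated subring $R_0$ over which the parameters are defined. The basis just described is the same over $R_0$ and over $R$. So $Z(\HH)$ is obtained by base change from the center over $R_0$, which is finitely generated.

Finally, (v) is Proposition~\ref{noeth}, applied to $\HH$ and to $R[G]=\HH(1,0)$.
\end{proof}

\begin{example}
The conditions in (ii) and in the last sentence of (iv) cannot be omitted. Let $G=W_S$ be of type $B_3$, with all $a_s$ equal to $a$. The equations \eqref{F} are generated by $c(g)=c(sgs)$ when these elements have equal length, and $c(g)=a\,c(sgs)$ when $\ell(sgs)=\ell(g)+2$.

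Let $s,t$ be the two conjugate simple reflections. Their class consists of six reflections $r$, of lengths $1,1,3,3,5,7$. A solution on the class of the elements $w_0r$ is determined by $c(w_0s)$ and $c(w_0t)$, subject only to
\[ a\,c(w_0s)=c(w_0sts)=a\,c(w_0t). \]
So for every $b$, the center has $R\oplus\operatorname{Ann}_R(a)$ as a direct summand. It is not free for $R=\Z/4$ and $a=2$. If $\operatorname{Ann}_R(a)$ is not finitely generated, then the center, being integral over $R$, is not a finitely generated algebra.
\end{example}

\begin{rmk}
For the affine pro-$p$ Hecke algebras of \cite{Sch} we have $S=S_a$, so (ii) and (iv) hold over every ring. If $T$ is finitely generated and the orbits on $X^{(1)}$ are finite, then $X^{(1)}$ is finitely generated and its center has finite index. Thus (iv) gives the finiteness statements of \cite[Theorem 3.7.1(ix),(x)]{Sch} without any condition on $R$.

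Finiteness of the orbits is not necessary either. Let $G$ be the product of the infinite dihedral group and $U=T\rtimes\Z$, where $\Z$ acts on $T=\Z$ by inversion. The generator of the second factor of $U$ has an infinite orbit, and yet $\HH$ is finite over its center. If instead $U$ is the integral Heisenberg group with center $T$, and $R$ is noetherian, then $\HH$ is noetherian but not finite over its center.
\end{rmk}

\begin{thebibliography}{Vig3}
\bibitem[BH]{BH} B. Brink, R. Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. 296 (1993).
\bibitem[Bri]{Bri} J. Brichard, \emph{The center of the nilCoxeter and $0$-Hecke algebras}, arXiv:0811.2590.
\bibitem[Che]{Che} H. Chen, \emph{Centralizers in Hecke algebras of any Coxeter group}, preprint.
\bibitem[CO]{CO} S. Cautis, R. Ollivier, \emph{On the center of the generic affine Hecke algebra}, arXiv:2503.21097.
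\bibitem[Edg]{Edg} T. Edgar, \emph{Universal reflection subgroups and exponential growth in Coxeter groups}, Comm. Algebra 41 (2013).
\bibitem[GKP]{GKP} M. Geck, S. Kim, G. Pfeiffer, \emph{Minimal length elements in twisted conjugacy classes of finite Coxeter groups}, J. Algebra 229 (2000).
\bibitem[GP]{GP} M. Geck, G. Pfeiffer, \emph{On the irreducible characters of Hecke algebras}, Adv. Math. 102 (1993).
\bibitem[GR]{GR} M. Geck, R. Rouquier, \emph{Centers and simple modules for Iwahori-Hecke algebras}, in: Finite reductive groups (Luminy, 1994), Birkh\"auser, 1997.
\bibitem[He1]{He1} X. He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. 215 (2007).
\bibitem[He2]{He2} X. He, \emph{Centers and cocenters of $0$-Hecke algebras}, arXiv:1502.02183.
\bibitem[HN1]{HN1} X. He, S. Nie, \emph{Minimal length elements of finite Coxeter groups}, Duke Math. J. 161 (2012). Numbering as in arXiv:1108.0282.
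\bibitem[HN2]{HN2} X. He, S. Nie, \emph{Cocenters and representations of pro-$p$ Hecke algebras}, Represent. Theory 21 (2017).
\bibitem[HS]{HS} X. He, F. Schremmer, \emph{Cocenter of Hecke algebras of Kac-Moody groups}, arXiv:2609.12385.
\bibitem[Lus]{Lus} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).
\bibitem[MR]{MR} T. Marquis, S. Raum, \emph{On the centre of Iwahori-Hecke algebras}, arXiv:2209.06610.
\bibitem[Neu]{Neu} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954).
\bibitem[Pas]{Pas} D. S. Passman, \emph{The algebraic structure of group rings}, Wiley, 1977.
\bibitem[Qi]{Qi} D. Qi, \emph{On irreducible, infinite, non-affine Coxeter groups}, Fund. Math. 193 (2007). Numbering as in arXiv:math/0603670.
\bibitem[Ros]{Ros} S. Rostami, \emph{Conjugacy classes of non-translations in affine Weyl groups and applications to Hecke algebras}, arXiv:1306.5255.
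\bibitem[Sch]{Sch} N. A. Schmidt, \emph{Generic pro-$p$ Hecke algebras}, arXiv preprint, January 2018.
\bibitem[Vig1]{Vig1} M.-F. Vign\'eras, \emph{Alg\`ebres de Hecke affines g\'en\'eriques}, Represent. Theory 10 (2006).
\bibitem[Vig2]{Vig2} M.-F. Vign\'eras, \emph{Pro-$p$-Iwahori Hecke ring and supersingular $\overline{\mathbf F}_p$-representations}, Math. Ann. 331 (2005).
\bibitem[Vig3]{Vig3} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori-Hecke algebra of a reductive $p$-adic group, II}, M\"unster J. Math. 7 (2014).
\end{thebibliography}

\end{document}
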